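\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Assumption}{Assumption}
\numberwithin{equation}{section}
\title{Honesty in Place of Enforcement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent I show that a reputation for honesty can replace contract enforcement among equally patient players. Players are matched anonymously to play a finite game in which they can make promises. An arbitrarily small share of them are honest, and these players occasionally promise at random. A registry sees noisy signals of conduct, and its only sanction is to stop registering a player's promises. In \emph{every} Nash equilibrium, play at almost all dates is close to a perfect equilibrium of the one-shot game in which promises bind. This yields a Coase theorem without courts: for every finite game with independent private values, there is a way of exchanging promises under which almost every match is efficient in every equilibrium. With two players, payoffs are generically pinned down at Nash's variable-threat solution.

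\bigskip

Much trade rests on promises that no court enforces. New York diamond dealers close large deals with a handshake, and their club makes defaults known (Bernstein 1992). Medieval merchants passed on word of who had cheated (Greif 1993), and Milgrom, North, and Weingast (1990) interpret the private judges of the Champagne fairs as keepers of such records. Repeated-game theory explains why these arrangements \emph{can} work. But the same models have an equilibrium in which nobody trusts anybody and the records are ignored.

Reputation models do restrict all equilibria. Fudenberg, Gao, and Pei (2020) show that a patient player who might be honest secures her pure Stackelberg payoff against myopic opponents. This paper asks how far honesty can stand in for commitment. Can it do so when every player is patient, when promises are exchanged in both directions, and when they concern lotteries or information that is never observed?

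In my model, large populations are matched at random to play a finite game. Each player is either \emph{honest}, in which case she chooses her promises strategically but keeps them, or \emph{opportunistic}. A player needs a certificate in order to register a promise. The registry withdraws the certificate for a while from players whose signals look bad. It cannot fine players, bar them from matches, or act on their behalf.

Theorem \ref{T1} shows that every equilibrium resembles the one-shot game with binding promises. The result places no restriction on payoffs. It describes behavior as well as payoffs, and it does not weaken as time passes.

To see why it holds, note that a statistical test can ration broken promises while almost never failing someone who keeps hers. Rationing alone is not enough, since the few promises that are made could all be lies. But honest players keep their certificates, and they make every promise with a probability that is bounded away from zero. Lies are therefore rare \emph{relative to each promise}. Since any player can keep her certificate while choosing the best promise in each match, the population must be nearly best replying in the game with binding promises.

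Theorem \ref{T2} applies this result to an arbitrary finite game with independent private values. Each player may secretly file what she will do if there is no deal. If all of them file, the registry proposes a first-best improvement on the filed plans. Every equilibrium is then approximately efficient match by match, although private information is never observed and no transfers are needed. With transfers, total surplus is approximately maximized. With two players, payoffs are determinate.

\paragraph{Related Literature:} The honest type, and the observation that this type must make every promise with positive probability, come from Fudenberg, Gao, and Pei (2020). Their result, like those of Fudenberg and Levine (1989, 1992) and Luo and Wolitzky (2024), bounds the payoff of one patient player. They let opponents see the whole history of honesty signals. My stronger conclusions use a coarser, designed record.

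With two equally patient players, reputation bounds are known for special classes of games (Cripps, Dekel, and Pesendorfer 2005; Atakan and Ekmekci 2012), and they fail in general (Cripps and Thomas 1997; Chan 2000). Abreu and Pearce (2007) obtain Nash's variable-threat solution when accepted contracts are enforced. I dispense with enforcement, but rely on anonymous rematching.

Work on community enforcement constructs cooperative equilibria (Kandori 1992; Ellison 1994; Bhaskar and Thomas 2019; Deb, Sugaya, and Wolitzky 2020; Clark, Fudenberg, and Wolitzky 2021) or gives conditions under which there are none (Sugaya and Wolitzky 2020; Pei 2024b). Heller and Mohlin (2018) do both in a model with committed agents. I know of no earlier result that makes all Nash equilibria of a general matching game efficient without enforcement.

Under noisy monitoring with full records, reputations eventually disappear (Cripps, Mailath, and Samuelson 2004). Ekmekci (2011) designs a rating system under which they last in one equilibrium. Best and Quigley (2024) and Pei (2024a) also show that coarse records can help a single patient player.

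Several tools are borrowed. Review periods are from Radner (1985), and weighting a vector statistic by the direction of the discrepancy is in the spirit of Blackwell (1956). Quotas on reports, and the payoff they guarantee to a truthful player, are from Jackson and Sonnenschein (2007); see also Escobar and Toikka (2013). Improving on submitted actions is the idea behind the Pareto mediator of McAleer et al.\ (2021), who show that delegating to it is weakly dominant with two players; see also Oesterheld and Conitzer (2022). That mediator can act for the players, whereas mine cannot. Matsushima (2008) and Dutta and Sen (2012) use honesty to eliminate equilibria in static implementation.

\section{Example: Prisoner's Dilemma with Pledges}\label{S1}
Two continuum populations with discount factor $\delta$ are matched anonymously in every period to play
\begin{center}
\begin{tabular}{|c|c|c|}
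\hline
 & $C$ & $D$\\ \hline
$C$ & $1,1$ & $-1,2$\\ \hline
$D$ & $2,-1$ & $0,0$\\ \hline
\end{tabular}
\end{center}
Before acting, a player who holds a certificate may secretly sign a pledge. If both sign, they are told that there is a deal, and each has promised to play $C$. Otherwise they are told that there is no deal, and neither has promised anything. Everyone starts with a certificate and loses it forever on breaking a promise.

\paragraph{No Honesty Benchmark:} If all players are opportunistic, it is an equilibrium for everyone to play $D$ at all times. This remains true whatever is recorded, and even if players sometimes sign by mistake.

\paragraph{Reputation for Honesty:} Now let a share $\pi>0$ of each population be honest. Honest players never break a promise, and they sign with probability at least $\eta>0$. Let $\zeta\equiv\pi\eta$, and suppose that
\begin{equation}\label{e:ex}
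\frac{\delta\zeta}{1-\delta}>1+\frac1\zeta .
\end{equation}
Then in every equilibrium, everyone signs and cooperates in every period.

To see this, note first that $D$ is played when there is no deal, so a player without a certificate earns $0$. Consider one player, and let $c_t$ and $d_t$ be the masses of her potential partners who sign in period $t$ intending to play $C$ and $D$. The honest players ensure that $c_t\ge\zeta$. Each would-be cheater meets a signer with probability at least $\zeta$, and then loses her certificate. This can happen to her only once, so $\sum_t d_t\le1/\zeta$.

Signing and keeping one's word yields $c_t-d_t$. In any period, a certificate for the future is therefore worth at least $\delta\zeta/(1-\delta)-1/\zeta$. By (\ref{e:ex}) this exceeds $1$, which is the gain from cheating. So $d_t=0$. Signing then yields $c_t>0$ and staying out yields $0$, so everyone signs. This behavior is indeed an equilibrium, again by (\ref{e:ex}).

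\paragraph{Remarks:} The honest players are not numerous enough to matter much for payoffs. They make the certificate worth something, and opportunists who want to keep it do the rest. Their trembles are needed: if $\eta=0$, there is an equilibrium in which nobody signs.

The example is special in three ways. Breaches are observed without error, the promise is a pure action, and behavior in the absence of a deal is unique. The general results need none of these features.

\section{Baseline Model}\label{S2}
Time is indexed by $t=0,1,\dots$. There are $n\ge2$ populations, each a continuum of mass one, with common discount factor $\delta\in(0,1)$. In every period, players are matched at random into groups with one member of each population. Each group plays a finite game $\Gamma$ with pure strategy sets $S_i$ and expected payoffs $u_i(s)$, normalized to lie in $[0,1]$. A strategy is a complete plan for the match, which may involve messages, private shocks, and several rounds of moves.

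Promises are described by two sets. The nonempty set $S_i^0\subset S_i$ consists of the strategies that make no promise. The polytope $C_i$, with $\Delta(S_i^0)\subset C_i\subset\Delta(S_i)$, consists of the \emph{faithful} mixed strategies, which keep whatever promises they make. A promise to take an action rules out some pure strategies. A promise to randomize imposes linear equations on the mixture.

A share $\pi\in(0,1)$ of each population is honest, and the rest are opportunistic. Types are private and permanent, and both types have payoff $u_i$. A player without a certificate chooses from $\Delta(S_i^0)$. An opportunist with a certificate chooses from $\Delta(S_i)$. An honest player with a certificate chooses from
\[
H_i\equiv(1-\eta)C_i+\eta\rho_i ,
\]
where $\eta\in(0,1)$ and $\rho_i$ is a fixed point of the relative interior of $C_i$. Thus she trembles with probability $\eta$, and is faithful even when she does.

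After each match, the registry sees a signal $y$ about the player in role $i$. The signal lies in a finite set, and its distribution depends on the strategy profile. The registry evaluates it with an \emph{audit statistic} $\phi_i(y)\in\mathbb R^{d}$, scaled so that $\|\phi_i\|\le1$ in the Euclidean norm. Let $\Phi_i(p)$ be the expectation of $\phi_i(y)$ under the mixed profile $p$. It is linear in each player's strategy.

Certificates are governed by a \emph{review of length $T$}. Time is divided into blocks of $T$ periods, and the rules are as follows.
\begin{enumerate}
\item Everyone starts each block with a certificate and a score of zero.
\item After period $t$, the registry computes the average $w_{i,t}$ of $\phi_i(y)$ over population $i$. It gives each certified member a black mark with probability $\frac12(1+w_{i,t}\cdot\phi_i(y))$, where $y$ is her own signal, and a white mark otherwise. Her score is her black marks minus her white marks.
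\item A player whose score exceeds $T^{2/3}$ loses her certificate for the rest of the block.
\end{enumerate}
These rules make no reference to payoffs. A player knows the date, her type, her own marks, and what she has seen in her own matches, which takes finitely many values in each period. She learns nothing about her partners' past, and sees their certificates only insofar as their moves in $\Gamma$ reveal them.

As usual with a continuum, population averages are deterministic and equal to their expectations. Let $h_{i,t}$ and $o_{i,t}$ be the average strategies of the honest and opportunistic members of population $i$ in period $t$, and let $x_{i,t}\equiv\pi h_{i,t}+(1-\pi)o_{i,t}$. Whatever her history, a player faces partners who play $x_{-i,t}$, and the registry uses the weight $w_{i,t}=\Phi_i(x_t)$. A \emph{Nash equilibrium} is a profile of repeated-game strategies, each of which maximizes the discounted payoff of its type given the path $(x_t)$ that the profile generates. Neither stationarity nor any refinement is imposed.

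\section{Results}\label{S3}
My only assumption is that breaches can be detected statistically.

\begin{Assumption}\label{A1}
(i) If $p_i\in C_i$, then $\Phi_i(p_i,p_{-i})=0$ for every $p_{-i}$. (ii) If $\Phi_i(p_i,p_{-i})=0$ and the support of $p_j$ contains that of $\rho_j$ for every $j\ne i$, then $p_i\in C_i$.
\end{Assumption}

For example, suppose that promises concern pure actions, and that any strategy that can break a promise does so with positive probability against $\rho_{-i}$. Suppose also, as Fudenberg, Gao, and Pei do, that all kept promises generate the same signal distribution, which lies outside the convex hull of those generated by breaches. A separating hyperplane then gives a scalar $\phi_i$ with mean zero when the promise is kept and positive mean when it is broken. For a promised lottery, $\phi_i$ can be an unbiased estimate of the gap between the actual and the promised probabilities.

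Let $\Gamma^*$ be the \emph{enforced game}, the one-shot game in which player $i$ must choose from $C_i$. Let $\Gamma^*(\zeta)$ be the game in which she must choose from $(1-\zeta)C_i+\zeta\rho_i$. If the vertices of $C_i$ are viewed as pure strategies, $\Gamma^*(\zeta)$ is a perturbed game in the sense of Selten (1975). Every limit of its equilibria as $\zeta\to0$ is therefore a normal-form perfect equilibrium of $\Gamma^*$. The distance between two profiles is the largest total variation distance between their components.

\begin{Theorem}\label{T1}
Suppose Assumption \ref{A1} holds, and fix $\pi,\eta\in(0,1)$ and $\varepsilon>0$. There exists $\overline T$ such that if $T\ge\overline T$ and $\delta^T\ge1/2$, then a Nash equilibrium exists, and in every Nash equilibrium the following hold at all but at most $\varepsilon T$ dates of each block:
\begin{enumerate}
\item $x_t$ is within $\varepsilon$ of a Nash equilibrium of $\Gamma^*(\pi\eta)$;
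\item in each population $i$, the expected payoff of each type is within $\eta+\varepsilon$ of $u_i(x_t)$.
\end{enumerate}
\end{Theorem}

The proof is in Appendix \ref{ApA}. A faithful player's marks are fair coin tosses, so she is unlikely to lose her certificate, whatever she promises. Meanwhile the average score in population $i$ rises by $\|\Phi_i(x_t)\|^2$ in period $t$. Scores are capped, so this quantity must usually be small. Weighting by the current cross-section matters when lotteries are promised. It stops a population from passing the audit by erring in one direction on odd dates and in the other on even dates.

Neither of these observations uses incentives. Together with the honest players' trembles, they make $x_t$ nearly faithful and keep every promise in use. Incentives enter only at the last step, where each player could switch to a faithful best reply at every date.

The theorem applies to every block, however late, and its proof also covers a game that ends after one block. When $\eta$ is small, any property shared by the perfect equilibria of $\Gamma^*$ holds approximately at almost all dates. For instance, let sellers promise a mixed action, or a disclosure rule, from a finite menu, and let buyers see the promise and respond. If the promise can be audited, sellers obtain approximately the best commitment payoff on the menu, with buyers' ties broken against them. This covers mixed Stackelberg actions and Bayesian persuasion.

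Binding promises do not by themselves guarantee efficiency, since players may decline to make them. I next give a protocol that does.

Consider any finite game with \emph{independent private values}. Player $i$ privately observes a shock $\theta_i$ with full-support distribution $f_i$, independent across players and matches. Players then choose actions $a_i\in A_i$ simultaneously, and $i$ receives $g_i(\theta_i,a)$. Complete-information games are a special case. The registry knows $f$ and $g$ but never sees the shocks. It sees a noisy signal of each action, whose distributions under the different $a_i$ are linearly independent.

A \emph{rule} for $i$ is a map $r_i:\Theta_i\to\Delta(A_i)$. Let $\bar r_i\in\Delta(A_i)$ be the distribution of actions it induces, and let $g(r)$ be the vector of expected payoffs under the profile $r$. Let $V$ be the set of expected payoff vectors from all maps $\Theta\to\Delta(A)$, without regard to incentives. A point of $V$ is \emph{efficient} if it is Pareto undominated in $V$, and \emph{weakly efficient} if no point of $V$ is strictly better for everyone.

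Fix finite menus $R_i$ of rules that include all the pure rules. For each $r\in\prod_iR_i$, choose an efficient $v(r)\ge g(r)$, with strict inequality for every player unless $g(r)$ is weakly efficient. Let $d^r:\Theta\to\Delta(A)$ attain $v(r)$. The \emph{sealed-fallback protocol} is the following game $\Gamma$.
\begin{enumerate}
\item Before learning her shock, each player either stays out or secretly files a rule $r_i\in R_i$. Filing requires a certificate. The shocks are then drawn.
\item If anyone stayed out, the registry announces only that there is no deal, and players choose their actions. A player who filed $r_i$ has promised that her action will have distribution $\bar r_i$.
\item If everyone filed, the registry announces the deal $r$. Players privately report their shocks. The registry draws an action profile from $d^r$ at the reported shocks and tells each player her component, and players choose their actions. Each has promised that her report after $r$ will have distribution $f_i$, and that she will take her assigned action.
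\end{enumerate}
Appendix \ref{ApB} constructs an audit statistic for this protocol that satisfies Assumption \ref{A1}. Call a profile of strategies for the protocol \emph{efficient} if expected payoffs conditional on each deal are efficient and, whenever there is no deal, the pure rules that players use yield a weakly efficient payoff vector.

Two variants give sharper conclusions. First, suppose that utility is transferable, and that deals can include promised payments whose delivery the registry sees. Let $W$ be the largest total payoff in $V$, and set $v_i(r)=g_i(r)+(W-\sum_jg_j(r))/n$.

Second, suppose that $n=2$ and that every weakly efficient point of $V$ is efficient, as is true for generic payoffs. Let $\nu(e)$ be the Nash bargaining solution on $V$ with disagreement point $e$, where $\nu(e)=e$ if $e$ is efficient. Nash (1953) shows that there are rules $r_1^*,r_2^*$ such that $v^*\equiv\nu(g(r^*))$ satisfies
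\begin{equation}\label{e:nash}
\nu_1(g(r_1^*,r_2))\ge v_1^*\quad\text{and}\quad\nu_2(g(r_1,r_2^*))\ge v_2^*\qquad\text{for all }r_1,r_2 .
\end{equation}
The vector $v^*$ is the \emph{variable-threat solution}. In this variant, include $r_i^*$ in $R_i$ and set $v(r)=\nu(g(r))$.

\begin{Theorem}\label{T2}
Fix a finite game with independent private values, $\pi\in(0,1)$, and $\varepsilon>0$. There exists $\overline\eta>0$ such that for every $\eta<\overline\eta$ there is a $\overline T$ with the following property. If $T\ge\overline T$ and $\delta^T\ge1/2$, then in every Nash equilibrium under the sealed-fallback protocol:
\begin{enumerate}
\item at all but at most $\varepsilon T$ dates of each block, $x_t$ is within $\varepsilon$ of an efficient profile;
\item in the variant with transfers, the populations' discounted average payoffs sum to at least $W-\varepsilon$;
\item in the two-player variant, each type in population $i$ has a discounted average payoff within $\varepsilon$ of $v_i^*$.
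\end{enumerate}
The payoffs in parts 2 and 3 may be computed from the start of any block.
\end{Theorem}

The proof is in Appendix \ref{ApB}. A player who plans to stay out and use $r_i$ could instead file $r_i$. If someone else stays out, nothing changes, since nobody can tell who declined. If everyone else files, she receives $v_i(r)$ in place of $g_i(r)$. The fallbacks are themselves promises, so $g_i(r)$ is exactly what she would have received by staying out. The honest players make this second event possible, so she stays out only when there is nothing to gain. Within a deal, truthful reporting secures $v_i(r)$ for each player. Since $v(r)$ is efficient, nobody gets more.

Both honesty and trembles are necessary. If $\pi=0$ or $\eta=0$, it is an equilibrium for nobody to file and for everyone to play a fixed Bayes Nash equilibrium of the underlying game.

The results have limits. With three or more players and no transfers, part 1 gives efficiency match by match. Different matches may reach different efficient points, whose average need not be efficient. Theorem \ref{T1} does not assert that every equilibrium of $\Gamma^*(\pi\eta)$ arises. Finally, both theorems use anonymity and a trustworthy registry. I make no claim about fixed partnerships, or about communities that can observe and punish what a player has agreed to.

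\section{Extensions}\label{S4}
The continuum can be dispensed with, and the conclusion of Theorem \ref{T1} becomes exact when breaches are observed perfectly.

\paragraph{Finite Populations:} Let each population have $N$ members with independently drawn types, matched uniformly and anonymously. The weight $w_{i,t}$ is now a sample mean, and players observe only their own matches and marks. Let $x_{i,t}$ be the expected strategy of a randomly drawn member of population $i$.

\begin{Corollary}\label{C1}
Fix $\pi,\eta,\varepsilon,T,\delta$ as in Theorem \ref{T1}, and any $K\in\mathbb N$. If $N$ is large enough, then in every Nash equilibrium the conclusions of Theorem \ref{T1} hold in each of the first $K$ blocks, with $2\varepsilon$ in place of $\varepsilon$.
\end{Corollary}

The proof is in Appendix \ref{ApC}. Since $K$ is arbitrary, the payoff conclusions of Theorem \ref{T2}, computed from date $0$, also hold in large finite populations.

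\paragraph{A Single Patient Player:} Suppose that only role 1 can make promises, that $\phi_1$ is scalar, and that $\Phi_1\ge0$ at every profile, as in the example after Assumption \ref{A1}. Let the registry use the weight $1$ in place of $w_{1,t}$. Let role 1 be filled by one player, who is honest with probability $\pi$. Let the other roles be filled by short-run players who see nothing of the past, have no scores, and tremble with probability $\pi\eta$. Interpret $x_t$ as the profile of ex ante expected strategies.

\begin{Corollary}\label{C2}
Theorem \ref{T1} holds in this model.
\end{Corollary}

The proof is in Appendix \ref{ApD}. When the patient player can announce her action, she thus secures approximately her Stackelberg payoff from the start of every block, in every equilibrium, despite the noise.

\paragraph{Perfectly Observed Breaches:} Return to the continuum. Suppose that $C_i=\Delta(S_i^+)$, where $S_i^+$ is the set of pure strategies that never break a promise, and that every other strategy breaks one with positive probability against $\rho_{-i}$. Replace the review by the rule of Section \ref{S1}: breaches are observed, and the first one costs the certificate forever. Say that \emph{promises are valuable} if, for every $i$ and every profile $x$ that is feasible in $\Gamma^*(\pi\eta)$, some strategy in $S_i^+$ earns strictly more against $x_{-i}$ than every strategy in $S_i^0$.

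\begin{Proposition}\label{P1}
If promises are valuable, there exists $\underline\delta<1$ such that for $\delta>\underline\delta$, a path $(x_t)$ arises in some Nash equilibrium if and only if every $x_t$ is a Nash equilibrium of $\Gamma^*(\pi\eta)$. In particular, no promise is ever broken.
\end{Proposition}

The proof is in Appendix \ref{ApE}.

\appendix
\section{Proof of Theorem \ref{T1}}\label{ApA}
Fix a block and number its dates $0,\dots,T-1$. The first lemma holds for all strategy profiles.

\begin{Lemma}\label{L1}
(a) A player who chooses a faithful strategy in every period loses her certificate during the block with probability at most $T^{-1/3}$. (b) For every $i$, $\sum_{t=0}^{T-1}\|\Phi_i(x_t)\|^2\le T^{2/3}+1$.
\end{Lemma}

\begin{proof}
Given her history, a player who chooses $p_i$ at date $t$ has an expected score increment of $w_{i,t}\cdot\Phi_i(p_i,x_{-i,t})$. This formula also holds for an uncertified player, since her score is frozen and her strategy is faithful.

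By Assumption \ref{A1}(i), a faithful player's score is a martingale with increments bounded by $1$. By the Kolmogorov--Doob inequality, it exceeds $T^{2/3}$ during the block with probability at most $T/T^{4/3}$. This proves (a).

Averaging the formula over population $i$ shows that the mean score rises by $w_{i,t}\cdot\Phi_i(x_t)=\|\Phi_i(x_t)\|^2$ at date $t$. Scores start at zero and never exceed $T^{2/3}+1$. This proves (b).
\end{proof}

For a pair of profiles $(h,o)$, let $x=\pi h+(1-\pi)o$, and define the regrets
\[
\ell_i^h(h,o)\equiv\max_{p\in H_i}u_i(p,x_{-i})-u_i(h_i,x_{-i}),\qquad
\ell_i^o(h,o)\equiv\max_{p\in C_i}u_i(p,x_{-i})-u_i(o_i,x_{-i}).
\]
These functions are continuous. They may be negative, since $h_i$ need not lie in $H_i$ and $o_i$ need not lie in $C_i$.

Given the path $(x_t)$, what a player does in one block has no effect on her opportunities in any other. An optimal strategy therefore maximizes her expected discounted payoff within each block. One option is to choose, whenever she is certified, a best reply to $x_{-i,t}$ in $H_i$ if she is honest and in $C_i$ if she is not. By Lemma \ref{L1}(a), this falls short of the corresponding maximum by at most $T^{-1/3}$ at each date. Hence every equilibrium satisfies
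\begin{equation}\label{e:reg}
\sum_{t=0}^{T-1}\delta^t\,\ell_i^\gamma(h_t,o_t)\le T^{2/3}+1\qquad\text{for all $i$ and $\gamma\in\{h,o\}$}.
\end{equation}
The extra $1$ is slack, which is used in Appendix \ref{ApC}.

\begin{Lemma}\label{L2}
There exists $\overline T$ such that if $T\ge\overline T$ and $\delta^T\ge1/2$, every strategy profile that satisfies (\ref{e:reg}) in a block satisfies conclusions 1 and 2 of Theorem \ref{T1} at all but at most $\varepsilon T$ dates of that block.
\end{Lemma}

\begin{proof}
Suppose not, and take a sequence of counterexamples with $T\to\infty$. For each one, let $\mu_T$ be the distribution of $(h_t,o_t,\delta^t)$ when $t$ is uniform on the block. These measures live on the compact set $\prod_i\Delta(S_i)^2\times[1/2,1]$. Pass to a subsequence that converges weakly to some $\mu$, and write $(h,o,\lambda)$ for a typical point.

By Lemma \ref{L1}(a) and the convexity of $H_i$, each $h_{i,t}$ is within $T^{-1/3}$ of $H_i$. So $h_i\in H_i$ holds $\mu$-almost surely. Dividing Lemma \ref{L1}(b) and (\ref{e:reg}) by $T$ and taking limits gives
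\begin{equation}\label{e:lim}
\int\|\Phi_i(x)\|^2\,d\mu=0\qquad\text{and}\qquad\int\lambda\,\ell_i^\gamma(h,o)\,d\mu\le0 .
\end{equation}

The following statements hold $\mu$-almost surely. Since $h_j\in H_j$, we have $x_j\ge\pi\eta\rho_j$ for every $j$. Next, $\Phi_i(x)=0$ by (\ref{e:lim}), and $\Phi_i(h_i,x_{-i})=0$ by Assumption \ref{A1}(i). By linearity $\Phi_i(o_i,x_{-i})=0$, so Assumption \ref{A1}(ii) gives $o_i\in C_i$. Both regrets are therefore nonnegative. Since $\lambda\ge1/2$, (\ref{e:lim}) implies that both are zero.

Thus $o_i$ is a best reply to $x_{-i}$ in $C_i$, and $h_i=(1-\eta)q_i+\eta\rho_i$ for another such best reply $q_i$. It follows that $x_i=(1-\pi\eta)p_i+\pi\eta\rho_i$, where $p_i$ is a convex combination of $q_i$ and $o_i$. So $x$ is a Nash equilibrium of $\Gamma^*(\pi\eta)$. Moreover, the payoffs of the two types differ by at most $\eta$, and $u_i(x)$ lies between them.

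Consider the set of points at which $x$ is at distance at least $\varepsilon$ from every equilibrium of $\Gamma^*(\pi\eta)$, or some type's payoff differs from $u_i(x)$ by at least $\eta+\varepsilon$. This set is closed and $\mu$-null. By the portmanteau theorem its $\mu_T$-measure tends to zero. This contradicts the choice of the sequence.
\end{proof}

It remains to prove existence, for which I follow Jovanovic and Rosenthal (1988). Consider one block. A player's state is her score, which determines whether she is certified. Let $m$ specify, for each population, type, and date, a joint distribution of the state and the pure strategy. Then $m$ determines $(x_t)$, the transition probabilities, and each type's optimal value at every date and state, all continuously.

Map $m$ to the set of $m'$ with two properties. First, the state under $m'$ is zero at date $0$, and at date $t+1$ it has the distribution generated by $m_t$ and these transition probabilities. Second, conditional on each state of positive probability, $m'$ prescribes a feasible mixed strategy that is optimal at that date and state. This correspondence has nonempty convex values and a closed graph, so it has a fixed point by Kakutani's theorem. Playing the fixed point in every block is a Nash equilibrium. \qed

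\section{Proof of Theorem \ref{T2}}\label{ApB}
In the protocol, $S_i^0$ consists of staying out and using a pure rule. A mixed strategy is faithful if, conditional on each rule $r_i$ that it files,
\begin{itemize}
\item[(F1)] the action taken when there is no deal has distribution $\bar r_i$;
\item[(F2)] for every $r_{-i}$, the report made after deal $(r_i,r_{-i})$ has distribution $f_i$;
\item[(F3)] the assigned action is taken after every history that the strategy can reach.
\end{itemize}
These are homogeneous linear conditions on the weights of the pure strategies that file, so $C_i$ is a polytope. Being in its relative interior, $\rho_i$ stays out with positive probability, files every rule with positive probability, and makes every report after every deal with positive probability.

\paragraph{The audit:} By linear independence, for each $a_i$ there is a function $\psi_{a_i}$ of the action signal whose mean is $1$ if $a_i$ is played and $0$ otherwise. Up to scale, let $\phi_i$ have the following coordinates:
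\begin{align*}
&\mathbf 1\{i\text{ filed }r_i,\text{ no deal}\}\,\big(\psi_{a_i}-\bar r_i(a_i)\big)&&\text{for each }r_i,\ a_i,\\
&\mathbf 1\{\text{deal }r\}\,\big(\mathbf 1\{i\text{ reported }\theta_i\}-f_i(\theta_i)\big)&&\text{for each }r,\ \theta_i,\\
&\mathbf 1\{\text{some deal}\}\,\big(1-\psi_{\text{assigned action}}\big).
\end{align*}
The mean of a coordinate in the first row is the probability that $i$ files $r_i$, times the probability that someone else stays out, times the discrepancy in (F1). The mean of a coordinate in the second row is the probability of deal $r$ times the discrepancy in (F2). The mean of the last coordinate is the probability that $i$ disobeys. All of these vanish if $i$ is faithful.

Conversely, suppose the others' supports contain those of $\rho_{-i}$. Then staying out, each $r_{-i}$, and each profile of their reports have positive probability. So the means vanish only if (F1)--(F3) hold, and Assumption \ref{A1} is satisfied.

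With transfers, $d^r$ maximizes total surplus and the deal adds lump-sum payments that deliver $v(r)$. Making these payments is part of (F3), and $\phi_i$ has one more coordinate, which indicates nonpayment. In that case read $V$ below as $\{v:\sum_iv_i\le W\}$.

\paragraph{The enforced game:} Let $x=(1-\zeta)p+\zeta\rho$ be an equilibrium of $\Gamma^*(\zeta)$ with $\zeta\in(0,1)$, so that each $p_i$ is a best reply to $x_{-i}$ in $C_i$.

\emph{Step 1: Against faithful partners, a truthful and obedient player receives $v_i(r)$ conditional on deal $r$.} The event that the deal is $r$ is a product of events about individual strategies, and it does not depend on the shocks. Conditional on this event, the others' reports are independent of each other and of $\theta_i$. They have distributions $f_j$ by (F2), and the others obey by (F3). Since $g_i$ does not depend on $\theta_{-i}$, player $i$'s expected payoff is the same as if everyone were truthful, which is $v_i(r)$. The same reasoning shows that her conditional payoff from any other strategy does not depend on which faithful strategies her partners use.

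\emph{Step 2: If $p_i$ gives positive weight to staying out and using the pure rule $r_i$, then $g(r_i,r_{-i})$ is weakly efficient for every $r_{-i}\in R_{-i}$.} Move this weight to the strategy that files $r_i$, follows $r_i$ if there is no deal, and is truthful and obedient in every deal. The resulting mixture is faithful.

If another player stays out, the outcome is unchanged. If the others file $r_{-i}$, then staying out would have yielded $g_i(r_i,r_{-i})$, by (F1) and private values. Filing yields $v_i(r_i,r_{-i})$, by Step 1. Per unit of weight, the gain is
\[
\sum_{r_{-i}}\Pr\nolimits_{x_{-i}}(\text{the others file }r_{-i})\,\big[v_i(r_i,r_{-i})-g_i(r_i,r_{-i})\big].
\]
Every probability is positive and every bracket is nonnegative. Since $p_i$ is a best reply, every bracket is zero. By the choice of $v$, each $g(r_i,r_{-i})$ is weakly efficient.

\emph{Step 3: The profile $p$ is efficient.} Let $r$ be a deal that has positive probability under $p$. Player $i$'s payoff conditional on $r$ is at least $v_i(r)$. Otherwise she could switch to truthful reporting after $r$, which preserves faithfulness and is strictly profitable by Step 1. The vector of conditional payoffs lies in $V$, since the shocks still have distribution $f$. It dominates the efficient point $v(r)$, so it equals $v(r)$.

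If there is no deal under $p$, some player has stayed out. The others use pure rules, which all belong to their menus. By Step 2 the resulting payoff vector is weakly efficient.

With transfers, weak efficiency means a total payoff of $W$. So $\sum_iu_i(p)=W$ and $\sum_iu_i(x)\ge W-O(\zeta)$. Here and below, the constants depend only on the protocol.

\emph{Step 4: In the two-player variant, $u(x)\to v^*$ as $\zeta\to0$, uniformly over equilibria.} Let player 1 file $r_1^*$, follow it if there is no deal, and be truthful and obedient otherwise. This strategy is faithful. Consider its payoff against $p_2$.

If player 2 files $r_2$, player 1 receives $\nu_1(g(r_1^*,r_2))$ by Step 1. If player 2 stays out and uses $r_2$, player 1 receives $g_1(r_1^*,r_2)$. By Step 2, $g(r_1^*,r_2)$ is then weakly efficient, hence efficient, so this payoff again equals $\nu_1(g(r_1^*,r_2))$. In both cases (\ref{e:nash}) shows that she receives at least $v_1^*$.

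It follows that $u_1(x)\ge v_1^*-O(\zeta)$, and likewise for player 2. Since $u(x)$ lies in the compact set $V$ and $v^*$ is efficient, $u(x)\to v^*$.

\paragraph{The repeated game:} Apply Theorem \ref{T1} with tolerance $\varepsilon'$ and $\zeta=\pi\eta$. At all but $\varepsilon'T$ dates of each block, $x_t$ is within $\varepsilon'$ of an equilibrium of $\Gamma^*(\zeta)$. By Step 3, it is within $\varepsilon'+\zeta$ of an efficient profile. Since $\delta^T\ge1/2$, the exceptional dates carry at most a share $2\varepsilon'$ of the discounted weight of each block. Choosing $\overline\eta$ and $\varepsilon'$ small enough gives part 1. Together with Steps 3 and 4 and conclusion 2 of Theorem \ref{T1}, it gives parts 2 and 3. \qed

\section{Proof of Corollary \ref{C1}}\label{ApC}
Given an equilibrium with $N$ players per population, form a profile for the continuum as follows. Each player draws an index uniformly from $\{1,\dots,N\}$, once and for all, and uses the strategy of that member of her population. Let $(\hat x_t)$ be the path this generates.

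In the finite game, allow one player to deviate arbitrarily. I claim that for fixed $t$ and $k$, the joint distribution of the types and date-$t$ private histories of any $k$ players is within $o(1)$, in total variation, of the product of the distributions that their strategies generate against $(\hat x_t)$ in the continuum. The error vanishes as $N\to\infty$, uniformly over equilibria, deviations, and sets of $k$ players.

The claim is clear at $t=0$. Suppose it holds at $t$ for all $k$. With probability $1-O(1/N)$, the date-$t$ partners of the $k$ players are distinct from each other, from the $k$ players, and from the deviator. Their indices are independent of the past and are within $O(1/N)$ of independent uniform draws. Apply the hypothesis to all $kn$ players involved. Up to an error of $o(1)$, the $k$ matches are independent, and each player faces $\hat x_{-i,t}$.

The cases $k=1$ and $k=2$ now show that the sample mean $w_{i,t}$ has expectation $\Phi_i(\hat x_t)+o(1)$ and variance $o(1)$. The probability of a black mark is Lipschitz in the weight. The $k$ players' marks can therefore be coupled with their continuum counterparts so as to agree with probability $1-o(1)$. This proves the claim at $t+1$.

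Since $\delta<1$ is fixed, the claim implies that a player's discounted payoff from any strategy is within $o(1)$ of its continuum value. So each type's equilibrium strategy is $o(1)$-optimal against $(\hat x_t)$. Blocks are separable, so it is $o(1)$-optimal within each of the first $K$ blocks. For large $N$, the continuum profile therefore satisfies (\ref{e:reg}) in those blocks, and Lemma \ref{L2} applies to it. By the claim, expected strategies and payoffs in the finite game are within $o(1)$ of their continuum counterparts at these dates. \qed

\section{Proof of Corollary \ref{C2}}\label{ApD}
The short-run players observe nothing about the past. They therefore best reply to $x_t$ apart from their trembles, and the patient player takes their strategies as given. Their regrets are zero and all of their strategies are faithful.

The patient player's expected score now rises by $\Phi_1(x_t)$ at date $t$. Since $0\le\Phi_1\le1$, we have $\sum_t\Phi_1(x_t)^2\le\sum_t\Phi_1(x_t)\le T^{2/3}+1$. This is Lemma \ref{L1}(b). Lemma \ref{L1}(a), inequality (\ref{e:reg}), Lemma \ref{L2}, and the fixed-point argument are unchanged. \qed

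\section{Proof of Proposition \ref{P1}}\label{ApE}
Let $\zeta=\pi\eta$. Honest players never lose their certificates, so $x_{j,t}\ge\zeta\rho_j$ for all $j$ and $t$. Hence there is a $c>0$ such that, at every date, every strategy outside $S_i^+$ leads to a breach with probability at least $c$. A player can breach only once, so $\sum_tx_{i,t}(S_i\setminus S_i^+)\le1/c$.

Let $D_i(x)$ be the best payoff against $x_{-i}$ from $S_i^+$ minus the best payoff from $S_i^0$. It is continuous and nonnegative. Since promises are valuable, there is a $\kappa>0$ such that $D_i\ge\kappa$ on a neighborhood of the compact set of profiles that are feasible in $\Gamma^*(\zeta)$. By the previous paragraph, $x_t$ lies in this neighborhood at all but $L$ dates, where $L$ depends neither on $\delta$ nor on the equilibrium.

At any date, keeping the certificate is therefore worth at least $\kappa\delta^{L+1}/(1-\delta)$ to an opportunist. A strategy outside $S_i^+$ gains at most $1$ and forfeits the certificate with probability at least $c$. Choose $\underline\delta$ so that $c\kappa\delta^{L+1}/(1-\delta)>1$ for all $\delta>\underline\delta$. Then no such strategy is used, and everyone remains certified. Choices within $S_i^+$ do not affect a player's future, so each type best replies at each date. Thus every $x_t$ is an equilibrium of $\Gamma^*(\zeta)$.

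Conversely, let each $x_t=(1-\zeta)p_t+\zeta\rho$ be an equilibrium of $\Gamma^*(\zeta)$. Let certified opportunists play $p_{i,t}$, let honest players play $(1-\eta)p_{i,t}+\eta\rho_i$, and let uncertified players best reply within $S_i^0$. This generates the path $(x_t)$. The same inequality rules out deviations outside $S_i^+$, and the other deviations are unprofitable because $p_{i,t}$ is a best reply. \qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Abreu, D. and D. Pearce (2007). Bargaining, reputation, and equilibrium selection in repeated games with contracts. \emph{Econometrica} 75.

Atakan, A. and M. Ekmekci (2012). Reputation in long-run relationships. \emph{Review of Economic Studies} 79.

Bernstein, L. (1992). Opting out of the legal system: Extralegal contractual relations in the diamond industry. \emph{Journal of Legal Studies} 21.

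Best, J. and D. Quigley (2024). Persuasion for the long run. \emph{Journal of Political Economy} 132.

Bhaskar, V. and C. Thomas (2019). Community enforcement of trust with bounded memory. \emph{Review of Economic Studies} 86.

Blackwell, D. (1956). An analog of the minimax theorem for vector payoffs. \emph{Pacific Journal of Mathematics} 6.

Chan, J. (2000). On the non-existence of reputation effects in two-person infinitely-repeated games. Working paper, Johns Hopkins University.

Clark, D., D. Fudenberg, and A. Wolitzky (2021). Record-keeping and cooperation in large societies. \emph{Review of Economic Studies} 88.

Cripps, M., E. Dekel, and W. Pesendorfer (2005). Reputation with equal discounting in repeated games with strictly conflicting interests. \emph{Journal of Economic Theory} 121.

Cripps, M., G. Mailath, and L. Samuelson (2004). Imperfect monitoring and impermanent reputations. \emph{Econometrica} 72.

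Cripps, M. and J. Thomas (1997). Reputation and perfection in repeated common interest games. \emph{Games and Economic Behavior} 18.

Deb, J., T. Sugaya, and A. Wolitzky (2020). The folk theorem in repeated games with anonymous random matching. \emph{Econometrica} 88.

Dutta, B. and A. Sen (2012). Nash implementation with partially honest individuals. \emph{Games and Economic Behavior} 74.

Ekmekci, M. (2011). Sustainable reputations with rating systems. \emph{Journal of Economic Theory} 146.

Ellison, G. (1994). Cooperation in the prisoner's dilemma with anonymous random matching. \emph{Review of Economic Studies} 61.

Escobar, J. and J. Toikka (2013). Efficiency in games with Markovian private information. \emph{Econometrica} 81.

Fudenberg, D., Y. Gao, and H. Pei (2020). A reputation for honesty. arXiv:2011.07159. Published in \emph{Journal of Economic Theory} (2022).

Fudenberg, D. and D. Levine (1989). Reputation and equilibrium selection in games with a patient player. \emph{Econometrica} 57.

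Fudenberg, D. and D. Levine (1992). Maintaining a reputation when strategies are imperfectly observed. \emph{Review of Economic Studies} 59.

Greif, A. (1993). Contract enforceability and economic institutions in early trade: The Maghribi traders' coalition. \emph{American Economic Review} 83.

Heller, Y. and E. Mohlin (2018). Observations on cooperation. \emph{Review of Economic Studies} 85.

Jackson, M. and H. Sonnenschein (2007). Overcoming incentive constraints by linking decisions. \emph{Econometrica} 75.

Jovanovic, B. and R. Rosenthal (1988). Anonymous sequential games. \emph{Journal of Mathematical Economics} 17.

Kandori, M. (1992). Social norms and community enforcement. \emph{Review of Economic Studies} 59.

Luo, D. and A. Wolitzky (2024). Marginal reputation. arXiv:2411.15317.

Matsushima, H. (2008). Role of honesty in full implementation. \emph{Journal of Economic Theory} 139.

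McAleer, S., J. Lanier, M. Dennis, P. Baldi, and R. Fox (2021). Improving social welfare while preserving autonomy via a Pareto mediator. arXiv:2106.03927.

Milgrom, P., D. North, and B. Weingast (1990). The role of institutions in the revival of trade. \emph{Economics and Politics} 2.

Nash, J. (1953). Two-person cooperative games. \emph{Econometrica} 21.

Oesterheld, C. and V. Conitzer (2022). Safe Pareto improvements for delegated game playing. \emph{Autonomous Agents and Multi-Agent Systems} 36.

Pei, H. (2024a). Reputation effects under short memories. \emph{Journal of Political Economy} 132.

Pei, H. (2024b). Community enforcement with endogenous records. arXiv:2401.00839.

Radner, R. (1985). Repeated principal-agent games with discounting. \emph{Econometrica} 53.

Selten, R. (1975). Reexamination of the perfectness concept for equilibrium points in extensive games. \emph{International Journal of Game Theory} 4.

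Sugaya, T. and A. Wolitzky (2020). A few bad apples spoil the barrel: An anti-folk theorem for anonymous repeated games with incomplete information. \emph{American Economic Review} 110.
\par\endgroup

\end{document}
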